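\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{A classification of totally aspherical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\HC}{\mathfrak{H}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\param}{\mathfrak{p}}
\newcommand{\KZ}{\operatorname{KZ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lk}[1]{\xrightarrow{\,#1\,}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
For every complex reflection group, we determine the Cherednik parameters for which the projective object representing the KZ functor is the Harish-Chandra module, or, equivalently, for which the spherical subalgebra is simple. The answer is an explicit identity between fake degrees. We solve this identity in closed form for all irreducible groups other than $G_{25},G_{26},G_{31},G_{32}$.
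\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a complex reflection group with reflection representation $\h$ and set of reflections $S$. The rational Cherednik algebra $H_c=H_c(W)$ depends on a point $c$ of the space $\param$ of conjugation invariant functions $S\to\C$. Its category $\OCat_c$ contains two distinguished objects. One is the projective $P_{\KZ,c}$ representing the KZ functor of \cite{GGOR}, which takes values in modules over the Hecke algebra $\He_q$. The other is the Harish-Chandra module $\HC_c$, induced from the coinvariant algebra $S(\h)/(S(\h)^W_+)$. Ginzburg and Rouquier asked for which $c$ these objects are isomorphic.

Let $e\in\C W$ be the averaging idempotent, and call a module in $\OCat_c$ {\it torsion} if it is torsion over $S(\h^*)$. Losev \cite[Theorem 1.1, Proposition 2.6]{L} proved that the following are equivalent:
\begin{itemize}
\item $P_{\KZ,c}\cong\HC_c$;
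\item $c$ is {\it totally aspherical}, that is, $e$ kills all torsion modules;
\item the algebra $eH_ce$ is simple.
\end{itemize}
This leaves open which parameters have these properties. They were found for cyclic groups in \cite{T} and for symmetric groups in \cite{L}. For $G(\ell,1,n)$, a sufficient condition is given in \cite[Theorem 3.1]{L}. The parameters coming from symmetric spaces are treated in \cite{BLNS}. A necessary condition is that the simple quotient of the polynomial representation is not torsion, and \cite{GJ} determines when this holds.

In this paper we answer the question for all $W$ and all $c$, in terms of characters of $W$ alone. Let $\lambda_s$ be the nontrivial eigenvalue of $s\in S$ on $\h^*$. For $\chi,\psi\in\Irr W$ and $m\in\Z$, set
\begin{align*}
c_\chi&=\sum_{s\in S}\frac{2c(s)}{1-\lambda_s}\Big(1-\frac{\chi(s)}{\chi(1)}\Big),\\
a_m(\chi,\psi)&=\frac1{|W|}\sum_{w\in W}\chi(w)\overline{\psi(w)}\tr(w^m,\h^*).
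\end{align*}
So $c_\chi$ is a linear function on $\param$ and $a_m(\chi,\psi)$ is an integer. Let $f_\chi(t)$ be the fake degree, i.e., the sum of $t^p$ over the degrees $p$ of free homogeneous generators of the $S(\h^*)^W$-module $(S(\h^*)\otimes\chi)^W$.

Let $X$ be a point or an affine hyperplane in $\param$. We write $\chi\lk{m}\psi$ {\it on} $X$ if $m$ is a nonzero integer and $c_\psi-c_\chi=m$ identically on $X$. We call $X$ {\it balanced} if, for every $\chi\in\Irr W$,
\begin{equation}\label{eq:bal}
\sum_{\psi,m:\ \chi\lk{m}\psi}a_m(\chi,\psi)\big(\chi(1)\,t^mf_\psi(t)-\psi(1)f_\chi(t)\big)=0
\end{equation}
in $\Z[t^{\pm1}]$. Finally, for a real number $t\in(0,1)$, put
$$E(c,t)=\sum a_m(\chi,\psi)\,\chi(1)\psi(1)\left|\frac{t^{c_\chi}f_\chi(t)}{\chi(1)}-\frac{t^{c_\psi}f_\psi(t)}{\psi(1)}\right|^2,$$
where the sum is over the pairs $(\chi,\psi)$ such that $m=c_\psi-c_\chi$ is a positive integer. The summands can have either sign.

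\begin{Thm}\label{Thm:main}
We always have $E(c,t)\geqslant0$, and the following conditions on $c\in\param$ are equivalent:
\begin{itemize}
\item[(a)] $P_{\KZ,c}\cong\HC_c$, i.e., $c$ is totally aspherical.
\item[(b)] The point $c$ is balanced.
\item[(c)] Every hyperplane through $c$ is balanced.
\item[(d)] $E(c,t)=0$ for one, equivalently for every, $t\in(0,1)$.
\end{itemize}
\end{Thm}

For example, let $W=\Z/2\Z$. The sum in (\ref{eq:bal}) has a nonzero coefficient only if $m=2c$ is an odd integer. The identity then reads $t^{m+1}=1$, which singles out $c=-1/2$.

Call a hyperplane {\it singular} if $\He_q$ is non-semisimple at all of its points. Set $N=|S|$.

\begin{Cor}\label{Cor:hyp}
The locus where $eH_ce$ is not simple is the union of the unbalanced hyperplanes. These are all singular. A singular hyperplane is unbalanced unless it is one of the finitely many hyperplanes $c_\psi-c_\chi=m$ with $m\in\{1,\ldots,N\}$.
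\end{Cor}

In the second half of the paper we solve (\ref{eq:bal}).

\begin{Thm}\label{Thm:lists}
\begin{enumerate}
\item Let $W=G(\ell,1,n)$. Let $\kappa$ be the value of $c$ on transpositions, and let $u_0,\ldots,u_{\ell-1}$ be the numbers (\ref{eq:ku}) attached to a coordinate hyperplane. Then $c$ is totally aspherical if and only if both of the following hold:
\begin{itemize}
\item if $\kappa$ is rational with denominator in $\{2,\ldots,n\}$, then $\kappa\in(-1,0)$;
\item if $u_i-u_j+m\kappa$ is an integer, where $i\neq j$ and $m\in\{0,\ldots,n-1\}$, then it lies in $[-m,0]$.
\end{itemize}
\item Let $W$ be one of $H_3,H_4,E_6,E_7,E_8,G_{24},G_{27},G_{29},G_{33},G_{34}$. Then $c$ fails to be totally aspherical if and only if $c\notin\Z\cup(-1,0)$ and $d_ic\in\Z$ for some degree $d_i$ of $W$.
\item Let $W=F_4$, let $c_1,c_2$ be the two values of $c$, and set $x=c_1+\frac12$, $y=c_2+\frac12$. Then $c$ fails to be totally aspherical if and only if, possibly after swapping $c_1$ and $c_2$, one of the following holds:
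\begin{itemize}
\item $c_1$ has denominator $2$ or $3$, and $|x|>\frac12$;
\item $c_1$ has denominator $6$, and $|x|>1$;
\item one of $x\pm y$ has denominator $2$, $4$ or $6$ and absolute value $>1$;
\item one of $2x\pm y$ is an integer of absolute value $\geqslant2$.
\end{itemize}
\end{enumerate}
\end{Thm}

The groups $G(\ell,p,n)$ with $n\geqslant3$ reduce to (1) by Lemma \ref{Lem:normal}. For the groups of rank two, the answer is expressed through a root system of type $D$ or $E$, see Theorem \ref{Thm:rank2}. This accounts for all irreducible groups except $G_{25},G_{26},G_{31},G_{32}$. Theorem \ref{Thm:main} applies to these four groups as well, but we have not carried out the finite computation to which Corollary \ref{Cor:hyp} reduces their lists.

The paper has two further sections. Section \ref{S_crit} proves Theorem \ref{Thm:main} and Corollary \ref{Cor:hyp}. The coefficients of (\ref{eq:bal}) form a symmetric matrix. We show that, in the basis of indecomposable projectives, this matrix counts homomorphisms in a deformation of $\OCat_c$ modulo those factoring through sums of copies of $P_{\KZ}$. So it becomes nonnegative and detects exactly the torsion simples. The only input that depends on the classification of reflection groups is that Hecke algebras are free and symmetric. Section \ref{S_lists} derives the explicit lists.

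\section{Total asphericity vs fake degrees}\label{S_crit}
\subsection{Reminder on Cherednik algebras}
For $s\in S$, pick eigenvectors $\alpha_s\in\h^*$, $\alpha_s^\vee\in\h$ with eigenvalues $\lambda_s,\lambda_s^{-1}$ and with $\langle\alpha_s,\alpha_s^\vee\rangle=2$. We normalize $H_c$ as in \cite{L}: it is generated by $S(\h^*)\#W$ and $S(\h)\#W$, with
$$[y,x]=\langle y,x\rangle-\sum_{s\in S}c(s)\langle x,\alpha_s^\vee\rangle\langle y,\alpha_s\rangle s,\qquad x\in\h^*,\ y\in\h.$$
Let $x_i,y_i$ be dual bases of $\h^*,\h$. Put $z_c=\sum_s\frac{2c(s)}{1-\lambda_s}(1-s)$ and $h=\sum_i x_iy_i+z_c$. The Euler element $h$ acts by $c_\chi+p$ on the degree $p$ part of the Verma module $\Delta(\chi)=S(\h^*)\otimes\chi$.

We write $L(\lambda)$ for the simple quotient of $\Delta(\lambda)$ and $P(\lambda)$ for its projective cover. The decomposition matrix $D_{\chi\lambda}=[\Delta(\chi):L(\lambda)]$ is invertible, and $D_{\chi\lambda}=0$ unless $c_\lambda-c_\chi\in\Z$. The indecomposable summands of $P_{\KZ,c}$ are the $P(\lambda)$ such that $L(\lambda)$ is not torsion.

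Let $d_i$ be the degrees of $W$. Set
$$\Theta(t)=\prod_i(1-t^{d_i}),\qquad F_\chi(t)=t^{c_\chi}f_\chi(t).$$
The character of $e\Delta(\chi)$ with respect to $h$ is $F_\chi/\Theta$. Let $g_\lambda(t)$ be the character of $eL(\lambda)$; it converges for $t\in(0,1)$. Viewing $F=(F_\chi)$ and $g=(g_\lambda)$ as columns, we get
\begin{equation}\label{eq:FDg}
F=\Theta\cdot Dg.
\end{equation}
Recall that $f_\chi(1)=\chi(1)$ and that the exponents of $f_\chi$ lie in $[0,N]$.

For a reflection hyperplane $H$, let $W_H$ be its pointwise stabilizer and $\ell_H=|W_H|$. For $0\leqslant j<\ell_H$, set
\begin{equation}\label{eq:ku}
k_{H,j}=\frac1{\ell_H}\sum_{s\in W_H\setminus\{1\}}2c(s)\frac{1-\lambda_s^{-j}}{1-\lambda_s},\qquad u_{H,j}=k_{H,j}+\frac j{\ell_H}.
\end{equation}
We have $k_{H,0}=0$, and the other $k_{H,j}$, with $H$ taken modulo $W$, are coordinates on $\param$. The generator of $\He_q$ attached to $H$ has eigenvalues $\exp(2\pi\sqrt{-1}u_{H,j})$. Depending on conventions, these may all be inverted, which affects nothing below.

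Let $\beta_{H,j}(\chi)$ be the multiplicity of $\det_\h^j$ in $\chi|_{W_H}$. Then
\begin{equation}\label{eq:mean}
\chi(1)c_\chi=\sum_{H,j}\ell_Hk_{H,j}\beta_{H,j}(\chi),\qquad f_\chi'(1)=\sum_{H,j}j\,\beta_{H,j}(\chi).
\end{equation}
The first equality follows from the definitions. For the second, see \cite[Lemma 2.1]{O}.

\subsection{Reminder on deformed categories $\OCat$}
Fix $c$. Let $R=\C[[\hbar]]$, $K=\C((\hbar))$, and let $v$ be the $\hbar$-adic valuation. Consider the Cherednik algebra over $R$ with parameter $(1+\hbar)c$, its category $\OCat_R$, and the corresponding Hecke algebra $\He_R$. We use three facts.

\begin{itemize}
\item[(i)] The algebra $\He_R$ is free of rank $|W|$ over $R$ and has a symmetrizing trace.
\item[(ii)] The category $\OCat_R$ is highest weight over $R$. Its standard objects are the Verma modules $\Delta_R(\chi)$. Its costandard objects $\nabla_R(\chi)$ are isomorphic to $\bigoplus_p\Hom(S^p\h,R\otimes\chi)$ as $S(\h)\#W$-modules. Each $P(\lambda)$ lifts to a projective $P_R(\lambda)$.
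\item[(iii)] The functor $\KZ:\OCat_R\to\He_R\operatorname{-mod}$ is represented by the lift $P_{\KZ,R}$ of $P_{\KZ,c}$. We have $\He_R=\End(P_{\KZ,R})^{opp}$, and $\KZ$ is fully faithful on projectives.
\end{itemize}

Fact (i) is classical for the real groups and the infinite series. The last exceptional cases were settled, with computer assistance, in \cite{CCPP}, where the history is also given. Granted (i), facts (ii) and (iii) are in \cite[Sections 2, 3, 5]{GGOR} and \cite[Section 5]{R}.

The element $(1+\hbar)(c_\psi-c_\chi)$ is never a nonzero integer. So the category $\OCat$ over $K$ is semisimple, with simple objects $\Delta_K(\chi)$. By (iii), $\He_K$ is split semisimple, with simple modules $V_\chi=K\otimes_R\KZ(\Delta_R(\chi))$ of dimension $\chi(1)$. Let $s_\chi\in R\setminus\{0\}$ be the Schur element of $V_\chi$. The algebra $\He_q=\He_R/\hbar\He_R$ is semisimple if and only if $v(s_\chi)=0$ for all $\chi$, see \cite[Chapter 7]{GP}.

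\subsection{A sum formula}
The natural map $\Delta_R(\chi)\to\nabla_R(\chi)$ is the identity in degree $0$ and is an isomorphism over $K$. So it is injective, and its cokernel $T_\chi$ has a finite composition series with factors in $\OCat_c$. We need a Jantzen type formula for $T_\chi$. The homotopy identity used in the proof comes from \cite{DO}; for arbitrary $\chi$ it appears in \cite{GJ}.

\begin{Lem}\label{Lem:sum}
In $K_0(\OCat_c)$ we have $[T_\chi]=\sum_\psi a_m(\chi,\psi)[\Delta(\psi)]$, where the sum is over the $\psi$ such that $m=c_\psi-c_\chi$ is a positive integer.
\end{Lem}
\begin{proof}
Multiplying the graded $W$-character of $\Delta(\psi)$ by $\sum_p(-t)^p\Lambda^p\h^*$ gives $t^{c_\psi}\psi$. So the coefficient of $[\Delta(\psi)]$ in $[T_\chi]$ vanishes unless $m=c_\psi-c_\chi\in\Z_{>0}$. In that case it equals $\sum_p(-1)^p\dim_\C Y^p/X^p$, where
\begin{align*}
X^p&=\Hom_W\big(\psi,\Delta_R(\chi)_{m-p}\otimes\Lambda^p\h^*\big),\\
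Y^p&=\Hom_W\big(\psi,\nabla_R(\chi)_{m-p}\otimes\Lambda^p\h^*\big),
\end{align*}
and subscripts denote degrees.

Write $\varepsilon(x)$ and $\iota(y)$ for exterior multiplication and contraction on $\Lambda\h^*$. The $W$-equivariant differentials
$$d=\sum_iy_i\otimes\varepsilon(x_i),\qquad\partial=\sum_ix_i\otimes\iota(y_i)$$
act on $Y^\bullet$ and preserve $X^\bullet$. On $Y^p$, the defining relations give
$$d\partial+\partial d=\sum_ix_iy_i\otimes1+p-(1+\hbar)\sum_sc(s)\,s\otimes\varepsilon(\alpha_s)\iota(\alpha_s^\vee).$$
On $\Lambda\h^*$ we have $\varepsilon(\alpha_s)\iota(\alpha_s^\vee)=\frac2{1-\lambda_s}(1-s)$. So the right hand side equals $h\otimes1+p-(1+\hbar)z_c$, where $z_c$ acts diagonally. Hence
$$d\partial+\partial d=(1+\hbar)c_\chi+m-(1+\hbar)c_\psi=-m\hbar.$$

The complex $(X^\bullet,\partial)$ is a summand of positive degree in a Koszul complex, and $(Y^\bullet,d)$ is dual to such a summand. So both are exact. Let $B^p=\ker(\partial|_{X^p})$, and let $r_p$ be its rank. On $B^p$ we have $\partial d=-m\hbar$. It follows that the sum $Z^p=B^p+dB^{p-1}\subset X^p$ is direct and that $(Z^\bullet,d)$ is exact. Moreover, $\partial$ identifies $X^p/Z^p$ with $B^{p-1}/\hbar B^{p-1}$, which has dimension $r_{p-1}$.

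The complex $(Y^\bullet/Z^\bullet,d)$ is exact and finite dimensional, and $X^p$ has rank $r_p+r_{p-1}$. Therefore
$$\sum_p(-1)^p\dim Y^p/X^p=\sum_p(-1)^pr_p=\sum_p(-1)^{p-1}p\operatorname{rank}X^p.$$
By Newton's identity, the character of $\sum_p(-1)^{p-1}p\,[S^{m-p}\h^*\otimes\Lambda^p\h^*]$ is $w\mapsto\tr(w^m,\h^*)$. So the last sum is $a_m(\chi,\psi)$.
\end{proof}

\subsection{Positivity}
For a point or a hyperplane $X\subset\param$, define a matrix $\Omega^X$, indexed by $\Irr W$, as follows. If $\chi\lk{m}\psi$ on $X$, then $\Omega^X_{\chi\psi}=-a_m(\chi,\psi)$. The other off-diagonal entries are zero. The diagonal is determined by
\begin{equation}\label{eq:diag}
\sum_\psi\Omega^X_{\chi\psi}\psi(1)=0.
\end{equation}
The matrix is symmetric because $a_{-m}(\psi,\chi)=a_m(\chi,\psi)$. For any $c\in X$, the left hand side of (\ref{eq:bal}) equals $-\chi(1)t^{-c_\chi}(\Omega^XF)_\chi$. So $X$ is balanced if and only if $\Omega^XF=0$.

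The next proposition is the key step. The duality in Step 1 of its proof is a form of Tate duality for symmetric orders, compare \cite{EGKL}.

\begin{Prop}\label{Prop:pos}
Let $c\in\param$ and $\Gamma=D^T\Omega^cD$.
\begin{enumerate}
\item All entries of $\Gamma$ are nonnegative, and $\Gamma_{\lambda\mu}=0$ unless both $L(\lambda)$ and $L(\mu)$ are torsion.
\item If $L(\lambda)$ is torsion, then $\Gamma_{\lambda\lambda}>0$.
\item We have $\Omega^c_{\chi\chi}=v(s_\chi)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Set $P=P_R(\lambda)$ and $Q=P_R(\mu)$. The $K$-space $P_\chi=\Hom(P_K,\Delta_K(\chi))$ has dimension $D_{\chi\lambda}$. It contains the lattices
$$P_\chi^\Delta=\Hom(P,\Delta_R(\chi))\subset P^\nabla_\chi=\Hom(P,\nabla_R(\chi)).$$
Since $P$ is projective, $\dim_\C P^\nabla_\chi/P^\Delta_\chi=[T_\chi:L(\lambda)]$. We use the same notation for $Q$. We have
$$Q_K=\bigoplus_\chi\Delta_K(\chi)\otimes Q_\chi^*,\qquad\Hom(P_K,Q_K)=\bigoplus_\chi P_\chi\otimes Q_\chi^*.$$
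Define a perfect pairing between $\Hom(P_K,Q_K)$ and $\Hom(Q_K,P_K)$ by
$$\langle\varphi,\varphi'\rangle=\sum_\chi s_\chi^{-1}\tr(\varphi\varphi',Q_\chi^*).$$
Let $I(P,Q)\subset\Hom(P_K,Q_K)$ be the lattice dual to $\Hom(Q,P)$.

{\it Step 1.} We describe $I(P,Q)$. The modules $M=\KZ(P)$ and $M'=\KZ(Q)$ are free over $R$, and $\Hom(P,Q)=\Hom_{\He_R}(M,M')$ by (iii). Let $b_i,b_i^\vee$ be dual bases of $\He_R$. Consider the averaging map
$$\Tr:\Hom_R(M,M')\to\Hom_{\He_R}(M,M'),\qquad\Tr(\phi)=\sum_ib_i\phi\,b_i^\vee.$$
We have $M'_K=\bigoplus_\chi V_\chi\otimes Q_\chi^*$. The Schur relations \cite[Section 7.2]{GP} say that $\Tr(\phi)=s_\chi\tr(\phi)\operatorname{id}$ for $\phi\in\End_K(V_\chi)$. Also $\Tr(\phi)\varphi'=\Tr(\phi\varphi')$ when $\varphi'$ is $\He_K$-linear. Hence
$$\langle\Tr(\phi),\varphi'\rangle=\tr(\phi\varphi',M'_K).$$
This lies in $R$ for all $\phi\in\Hom_R(M,M')$ if and only if $\varphi'(M')\subset M$, i.e., if and only if $\varphi'\in\Hom(Q,P)$. So $I(P,Q)$ is the image of $\Tr$. In particular, $I(P,Q)\subset\Hom(P,Q)$. Set
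$$\Gamma'_{\lambda\mu}=\dim_\C\Hom(P,Q)/I(P,Q)\geqslant0.$$

By the Gasch\"utz--Ikeda lemma \cite[Section 7.1]{GP}, $\operatorname{id}_P\in I(P,P)$ if and only if $M$ is projective over $\He_R$. By (iii), this happens if and only if $P$ is a summand of $P_{\KZ,R}$, i.e., if and only if $L(\lambda)$ is not torsion. The images of $\Tr$ are stable under composition with homomorphisms on either side. So (1) and (2) hold for $\Gamma'$.

{\it Step 2.} We compute $\Gamma'$. For lattices $A,A'$ in the same $K$-space, put $[A:A']=\dim A/(A\cap A')-\dim A'/(A\cap A')$, and write $A\approx A'$ if this is zero. The relation $\approx$ is preserved by passing to dual lattices. If the space is a direct sum of subspaces, then $A\approx\operatorname{gr}A$ for the filtration by partial sums.

By (ii), $Q$ has a filtration with quotients $\Delta_R(\chi)\otimes U_\chi$, one for each $\chi$, with $U_\chi$ free over $R$. Over $K$ it is split by the isotypic decomposition, so $U_\chi$ is a lattice in $Q_\chi^*$. The functor $\Hom(\bullet,\nabla_R(\chi))$ is exact on standardly filtered objects. It sends $\Delta_R(\chi)$ to $R$ and kills the other standard objects. Hence $U_\chi=(Q_\chi^\nabla)^*$. Applying the exact functor $\Hom(P,\bullet)$ to the filtration, we get
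$$\Hom(P,Q)\approx\bigoplus_\chi P_\chi^\Delta\otimes(Q_\chi^\nabla)^*.$$
Swapping $P$ and $Q$ and taking dual lattices, we get
$$I(P,Q)\approx\bigoplus_\chi s_\chi\,P_\chi^\nabla\otimes(Q_\chi^\Delta)^*.$$
Therefore
$$\Gamma'_{\lambda\mu}=\sum_\chi\Big(v(s_\chi)D_{\chi\lambda}D_{\chi\mu}-D_{\chi\mu}[T_\chi:L(\lambda)]-D_{\chi\lambda}[T_\chi:L(\mu)]\Big).$$
By Lemma \ref{Lem:sum}, this says that $\Gamma'=D^T\Omega'D$, where $\Omega'$ has diagonal entries $v(s_\chi)$ and agrees with $\Omega^c$ off the diagonal.

{\it Step 3.} Let $\mathsf r$ be the column of generic ranks of the $S(\h^*)$-modules $L(\lambda)$. By Step 1, $\Gamma'\mathsf r=0$, so $\Omega'D\mathsf r=0$. But $D\mathsf r=(\chi(1))_\chi$. So $\Omega'$ satisfies (\ref{eq:diag}). Thus $\Omega'=\Omega^c$ and $\Gamma'=\Gamma$.
\end{proof}

\subsection{Proof of the main theorem}
Note that $c$ is totally aspherical if and only if $g_\lambda=0$ for all torsion $L(\lambda)$.

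We first prove (a)$\Leftrightarrow$(b). By (\ref{eq:FDg}), $D^T\Omega^cF=\Theta\cdot\Gamma g$. So (b) means that $\Gamma g=0$. The series $g_\lambda$ have nonnegative coefficients. By Proposition \ref{Prop:pos}, $\Gamma g=0$ is therefore equivalent to (a).

Now fix $t\in(0,1)$. Split $\Irr W$ into classes $B$ according to the value of $c_\chi$ modulo $\Z$. The matrices $\Omega^c$, $D$ and $\Gamma$ are block diagonal for this partition. Let $E_B(c,t)$ be the part of $E(c,t)$ coming from pairs in $B$. Expanding the squares and using (\ref{eq:diag}) and (\ref{eq:FDg}), we obtain
\begin{equation}\label{eq:E}
E_B(c,t)=\sum_{\chi,\psi\in B}\Omega^c_{\chi\psi}F_\chi\overline{F_\psi}=\Theta(t)^2\sum_{\lambda,\mu\in B}\Gamma_{\lambda\mu}|g_\lambda(t)|\,|g_\mu(t)|.
\end{equation}
Here we used that the nonzero numbers $g_\lambda(t)$, $\lambda\in B$, all have the same argument. Proposition \ref{Prop:pos} now gives $E_B(c,t)\geqslant0$ and (a)$\Leftrightarrow$(d).

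If $\chi\lk{m}\psi$ at $c$, then $c_\psi-c_\chi$ is a nonzero linear function. So $\chi\lk{m}\psi$ on exactly one hyperplane through $c$. Hence $\Omega^c=\sum_{\Pi\ni c}\Omega^\Pi$, a finite sum, and (c) implies (b).

It remains to deduce (c) from (d). Call a point $c'$ of a hyperplane $\Pi$ {\it general} if every function $c_\psi-c_\chi$ that takes an integer value at $c'$ is constant on $\Pi$. General points are dense in $\Pi$, and $\Omega^{c'}=\Omega^\Pi$ for each of them. They all define the same partition of $\Irr W$ into classes $B$. Pick an element $\chi_B$ in each of these classes.

For an arbitrary $c'\in\Pi$, let $E^\Pi(c',t)$ be the part of $E(c',t)$ coming from the pairs with $\chi\lk{m}\psi$ on $\Pi$. Then
$$E^\Pi(c',t)=\sum_B\big|t^{c'_{\chi_B}}\big|^2\,\eta_{\Pi,B},$$
where the numbers $\eta_{\Pi,B}$ do not depend on $c'$. They are nonnegative, by (\ref{eq:E}) applied at a general point. Since $E(c,t)=\sum_{\Pi\ni c}E^\Pi(c,t)$, condition (d) forces $\eta_{\Pi,B}=0$ for all $\Pi\ni c$ and all $B$. So a general point of such a hyperplane $\Pi$ satisfies (d), and hence (b). This means that $\Pi$ is balanced. Theorem \ref{Thm:main} is proved.

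\begin{proof}[Proof of Corollary \ref{Cor:hyp}]
The first claim is (a)$\Leftrightarrow$(c). If $\Pi$ is not singular, then $\He_q$ is semisimple at some general point of $\Pi$. At that point all the modules $\KZ(P_R(\lambda))$ are projective, so there are no torsion simples. Hence $\Pi$ is balanced.

Let $\Pi$ be singular and balanced. By Proposition \ref{Prop:pos}(3) at a general point, $\Omega^\Pi_{\chi\chi}>0$ for some $\chi$. Identity (\ref{eq:bal}) reads
\begin{equation}\label{eq:row}
\Omega^\Pi_{\chi\chi}f_\chi(t)=\sum_{\chi\lk{m}\psi}a_m(\chi,\psi)\,t^mf_\psi(t).
\end{equation}
So one of the $t^mf_\psi$ has an exponent in common with $f_\chi$, whence $0<|m|\leqslant N$. Swapping $\chi$ and $\psi$ if necessary, we get the required equation of $\Pi$.
\end{proof}

\begin{Rem}
If $c$ is not totally aspherical, then $E(c,t)$ measures by how much it fails. The order of the pole of $g_\lambda$ at $t=1$ is the dimension of the support of $eL(\lambda)$. So, by (\ref{eq:E}), the order of vanishing of $E(c,t)$ at $t=1$ is twice the least codimension in $\h/W$ of the support of a nonzero module $eM$ with $M$ torsion.
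\end{Rem}

\section{Explicit lists}\label{S_lists}
\subsection{Hyperplanes detected by linear characters}
Let $\Sigma\subset\param$ be the set where the $k_{H,j}$ are real and
$$0=k_{H,0}\geqslant k_{H,1}\geqslant\ldots\geqslant k_{H,\ell_H-1}\geqslant-1\quad\text{for all }H.$$
It is a product of simplices. Put $\sigma(c)=\sum_{H,j}k_{H,j}$.

We will use Opdam's symmetry of fake degrees \cite[Corollary 3.8(vi), Theorem 4.2]{O}. For $\chi\in\Irr W$ and a linear character $\theta$, it provides a $W$-module $\chi'$ with two properties: $\chi'$ and $\theta\otimes\chi$ have isomorphic restrictions to every $W_H$, and $f_{\chi'}/f_\chi$ is a power of $t$.

\begin{Lem}\label{Lem:window}
For $c\in\Sigma$, the exponents of all $F_\chi$ lie in $[\sigma(c),\sigma(c)+N]$. If $\chi$ is linear, then the exponent of $F_\chi$ equals $\sigma(c)$ at some vertex of $\Sigma$, and equals $\sigma(c)+N$ at some vertex.
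\end{Lem}
\begin{proof}
Linear characters $\theta$ correspond to $W$-invariant collections of integers $0\leqslant b_H<\ell_H$, via $\theta|_{W_H}=\det_\h^{b_H}$. So do the vertices of $\Sigma$: set $k_{H,j}=-1$ if $j+b_H\geqslant\ell_H$, and $k_{H,j}=0$ otherwise. At this vertex $\sigma(c)=-\sum_Hb_H$, and (\ref{eq:mean}) gives
$$f'_{\chi'}(1)-f'_\chi(1)=\sum_{H,j}(b_H+\ell_Hk_{H,j})\beta_{H,j}(\chi)=\chi(1)(c_\chi-\sigma(c)).$$
Hence $F_\chi=t^{\sigma(c)}f_{\chi'}$. This proves the first claim at the vertices. It follows on all of $\Sigma$, since the inequalities are affine in $c$. For the second claim take $\theta=\chi^{-1}$ and $\theta=\chi^{-1}\det_\h^{-1}$, which give $f_{\chi'}=1$ and $f_{\chi'}=t^N$.
\end{proof}

\begin{Prop}\label{Prop:linear}
Every hyperplane meeting $\Sigma$ is balanced. Conversely, a balanced hyperplane meets $\Sigma$ if the Schur element of some one-dimensional representation of the Hecke algebra vanishes on it.
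\end{Prop}
\begin{proof}
Let $c\in\Sigma$, $W\neq\{1\}$, and let $M$ be a finite dimensional $H_c$-module. The character of $eM$ multiplied by $\Theta$ is a linear combination of the $F_\chi$. If $eM\neq0$, then the extreme exponents of this product differ by at least $\sum_id_i>N$. This contradicts Lemma \ref{Lem:window}, so $eM=0$. The same argument applies to every nontrivial parabolic subgroup, because the restricted parameter satisfies the same inequalities. By \cite[Lemma 2.7]{L}, this vanishing for all nontrivial parabolic subgroups is equivalent to total asphericity. Theorem \ref{Thm:main} now gives the first claim.

Let $\Pi$ be as in the second claim. By Proposition \ref{Prop:pos}(3), $\Omega^\Pi_{\chi\chi}>0$ for a linear character $\chi$. Write $f_\chi=t^p$. By (\ref{eq:row}), there are $\psi$ and an exponent $p'$ of $f_\psi$ such that $\Pi$ is the zero set of $(c_\psi+p')-(c_\chi+p)$. This function is real on $\Sigma$. By Lemma \ref{Lem:window}, it is nonnegative at some vertex and nonpositive at some vertex. So it has a zero in $\Sigma$.
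\end{proof}

\subsection{The infinite series and the one-parameter groups}
\begin{proof}[Proof of Theorem \ref{Thm:lists}(1)]
Put $q=\exp(2\pi\sqrt{-1}\kappa)$ and $Q_i=\exp(2\pi\sqrt{-1}u_i)$. By \cite{A}, the Hecke algebra is non-semisimple if and only if, for some $i$, the product
$$\prod_{b=2}^n(1+q+\ldots+q^{b-1})\prod_{j\neq i}\prod_{m=0}^{n-1}(q^mQ_i-Q_j)$$
vanishes. Up to a unit, this product is the Schur element of a one-dimensional representation \cite{GIM}. By Corollary \ref{Cor:hyp} and Proposition \ref{Prop:linear}, $c$ is totally aspherical if and only if every singular hyperplane through $c$ meets $\Sigma$.

The singular hyperplanes are of two kinds. On those of the first kind, $\kappa$ is a constant with denominator in $\{2,\ldots,n\}$. Such a hyperplane meets $\Sigma$ if and only if the constant lies in $(-1,0)$.

Those of the second kind are $u_i-u_j+m\kappa=a$, with $i\neq j$, $0\leqslant m<n$ and $a\in\Z$. On $\Sigma$ we have $|u_i-u_j|<1$ and $\kappa\in[-1,0]$. So if the hyperplane meets $\Sigma$, then $a\in[-m,0]$. The converse holds because $\Sigma$ contains the segment $u_0=\ldots=u_{\ell-1}=0$, $\kappa\in[-1,0]$.
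\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:lists}(2)]
These groups have a single class of reflections, of order $2$. So $\param=\C$ and $\Sigma=[-1,0]$. They are spetsial, see \cite[Section 8]{M} and \cite{BMM}. Thus, with $q=\exp(2\pi\sqrt{-1}c)$, every Schur element divides $\prod_i(q^{d_i}-1)/(q-1)$, and this product is the Schur element of a one-dimensional representation. Corollary \ref{Cor:hyp} and Proposition \ref{Prop:linear} finish the proof.
\end{proof}

\begin{Lem}\label{Lem:normal}
Let $W'\subset W$ be a normal reflection subgroup, and let $c$ be a $W$-invariant parameter for $W'$. Then $c$ is totally aspherical for $W'$ if and only if its extension by zero is totally aspherical for $W$.
\end{Lem}
\begin{proof}
We have $H_c(W)=\C W\otimes_{\C W'}H_c(W')$, where both algebras are defined using $\h$. Restriction and induction between them preserve the categories $\OCat$ and the torsion modules. It remains to note that $M^W\subset M^{W'}$ and $(\C W\otimes_{\C W'}M')^W\cong(M')^{W'}$.
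\end{proof}

For $n\geqslant3$, every parameter for $G(\ell,p,n)$ is $G(\ell,1,n)$-invariant. So these groups are covered by Theorem \ref{Thm:lists}(1).

\subsection{Type $F_4$}
Here some balanced singular hyperplanes miss $\Sigma$, and we have to use (\ref{eq:bal}) directly.

\begin{proof}[Proof of Theorem \ref{Thm:lists}(3)]
Put $q_i=\exp(2\pi\sqrt{-1}c_i)$, and let $\Phi_b$ be the $b$th cyclotomic polynomial. The Schur elements are tabulated in \cite[Chapter 11]{GP}. Up to units and swapping $q_1$ and $q_2$, their factors are $\Phi_6(q_1)$ and
$$\Phi_2(q_1),\quad\Phi_3(q_1),\quad\Phi_2(q_1^2q_2^{\pm1}),\quad\Phi_b(q_1q_2^{\pm1})\ \ (b=2,4,6).$$
Each displayed factor occurs for a one-dimensional representation. Since $\Sigma$ is the square $|x|,|y|\leqslant\frac12$, Proposition \ref{Prop:linear} gives the first, third and fourth conditions of the theorem. It remains to show that the line $\Pi_r=\{c_1=r/6\}$, where $\gcd(r,6)=1$, is balanced exactly for $r\in\{1,-1,-5,-7\}$.

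The reflections of the first class generate a normal subgroup $W'$ of type $D_4$, with $W/W'=\mathfrak S_3$. The Coxeter number of $W'$ is $6$, and the only torsion simple in $\OCat_{1/6}(W')$ is the trivial one-dimensional module, see \cite{BEG} and \cite[Section 5.2]{R}. So, for $c=(1/6,0)$, the torsion simples of $H_c(W)$ are the three $\rho\in\Irr\mathfrak S_3$, with $\h$ and $\h^*$ acting by zero.

In the basis of Verma modules, the class of $\rho$ is $\xi_\rho=\sum_{i=0}^4(-1)^i[\rho\otimes\Lambda^i\h]$. The fifteen characters $\rho\otimes\Lambda^i\h$ are irreducible and distinct. Proposition \ref{Prop:pos} gives $\Omega^c=\sum\Gamma_{\rho\rho'}\xi_\rho\xi_{\rho'}^T$. For $\rho\neq\rho'$ we have $\Gamma_{\rho\rho'}=\Omega^c_{\rho\rho'}=0$, because $c_\rho=c_{\rho'}=0$. As functions on $\param$,
$$c_{\rho\otimes\Lambda^i\h}-c_\rho=6i\Big(c_1+\frac{\rho(s)}{\rho(1)}c_2\Big),$$
where $s$ is a reflection of the second class. So only the two-dimensional $\rho$ contributes to $\Omega^{\Pi_1}$. Fix this $\rho$. Then $\Omega^{\Pi_1}=\Gamma_{\rho\rho}\xi_\rho\xi_\rho^T$, with $\Gamma_{\rho\rho}>0$.

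The functions $c_\chi$ have integer coefficients in $c_1,c_2$. So $\chi\lk{m}\psi$ on $\Pi_1$ if and only if $\chi\lk{rm}\psi$ on $\Pi_r$, and every linked pair on $\Pi_r$ arises in this way. Also $a_{rm}=a_m$, since $\h$ is rational and $r$ is prime to $|W|$. Hence $\Omega^{\Pi_r}=\Omega^{\Pi_1}$. So $\Pi_r$ is balanced if and only if the series
$$A_r=\Theta^{-1}\sum_i(-t^r)^if_{\rho\otimes\Lambda^i\h}(t)$$
vanishes.

This series is the graded multiplicity of $\rho$ in $(S(\h^*)\otimes\Lambda\h^*)^{W'}$, where $\Lambda^i$ has weight $(-t^r)^i$. By \cite{S}, this algebra is freely generated by basic invariants of degrees $2,4,4,6$ and their differentials. An element of order $3$ in $\mathfrak S_3$ acts on these invariants with eigenvalues $1,\omega,\omega^2,1$, where $\omega$ is a primitive cube root of unity. Therefore
\begin{align*}
A_r&=\frac{(1-t^{r+1})(1-t^{r+5})}{3(1-t^2)(1-t^6)}\left(\frac{(1-t^{r+3})^2}{(1-t^4)^2}-\frac{1+t^{r+3}+t^{2r+6}}{1+t^4+t^8}\right)\\
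&=t^4\,\frac{(1-t^{r-1})(1-t^{r+1})(1-t^{r+5})(1-t^{r+7})}{(1-t^2)(1-t^4)(1-t^6)(1-t^{12})}.
\end{align*}
This vanishes exactly for $r\in\{1,-1,-5,-7\}$.
\end{proof}

\subsection{Rank two}
Let $W$ be one of $G(2b,2,2)$ with $b\geqslant2$, $G_7$, $G_{11}$, $G_{19}$. Its center $Z$ and the group $\overline W=W/Z$ have the same order $d$, and both degrees of $W$ equal $d$. There are three orbits of reflection lines, with representatives $H_1,H_2,H_3$. The orders $\ell_i=\ell_{H_i}$ are $(2,2,b)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, respectively. The $i$th orbit has $d/\ell_i$ elements, and $W_{H_i}$ maps isomorphically onto the stabilizer in $\overline W$ of the point $H_i\in\mathbb P(\h)$.

It is enough to treat these groups. Indeed, since $N=2d-2$, the group $W$ contains both reflections lying over each nontrivial element of $\overline W$. Every noncyclic finite subgroup of $\operatorname{PGL}_2(\C)$ is conjugate to one of the groups $\overline W$. So every irreducible reflection group $W'$ of rank two embeds in one of these $W$ with $W=ZW'$, and Lemma \ref{Lem:normal} applies to all of its parameters.

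Consider the lattice of integer vectors $\beta=(\beta_{ij})$, where $1\leqslant i\leqslant3$ and $0\leqslant j<\ell_i$, such that $r(\beta)=\sum_j\beta_{ij}$ is independent of $i$. Equip it with the form
$$(\beta,\gamma)=\sum_{i,j}\beta_{ij}\gamma_{ij}-r(\beta)r(\gamma).$$
Passing to partial sums in $j$ identifies it with the root lattice of type $D_{b+2}$, $E_6$, $E_7$, $E_8$, respectively, and $r$ with the coefficient at the branching vertex. Let $\Phi$ be the set of roots. The connection between these root systems and Hecke algebras of rank two goes back to \cite{ER}. For $z\in\C$, set
$$\Lambda_z(\beta)=\sum_{i,j}u_{H_i,j}\beta_{ij}-z\,r(\beta),\qquad\Phi(z)=\{\beta\in\Phi:\Lambda_z(\beta)\in\Z\}.$$

\begin{Thm}\label{Thm:rank2}
The parameter $c$ is totally aspherical if and only if, for every $z\in\C$ and every irreducible component $\Psi$ of $\Phi(z)$, there is $k\in\Z$ such that
\begin{equation}\label{eq:slope}
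k\,r(\beta)\leqslant\Lambda_z(\beta)\leqslant(k+1)r(\beta)\quad\text{for all }\beta\in\Psi\text{ with }r(\beta)\geqslant0.
\end{equation}
\end{Thm}
\begin{proof}
{\it Step 1.} We match characters with roots. The $\overline W$-equivariant vector bundles on $\mathbb P(\h)$ are the vector bundles on the weighted projective line with weights $\ell_1,\ell_2,\ell_3$. For such a bundle $\mathcal E$, let $\beta_{ij}(\mathcal E)$ be the multiplicity of the character $\det_\h^j$ of $W_{H_i}$ in the fiber at $H_i$. Let $-\nu(\mathcal E)$ be the degree of the invariant direct image of $\mathcal E$ on $\mathbb P(\h)/\overline W$. By \cite[Section 1, Theorem 1]{CB}, the map $\mathcal E\mapsto(\beta(\mathcal E),\nu(\mathcal E))$ is a bijection from the indecomposable bundles to $\{\beta\in\Phi:r(\beta)>0\}\times\Z$, and the symmetrized Euler form is $(\cdot,\cdot)$.

On the other hand, Harder--Narasimhan filtrations on $\mathbb P(\h)$ split equivariantly. So the indecomposables are the bundles $\OCat(-a)\otimes\chi$, $\chi\in\Irr W$, on which $Z$ acts trivially. This condition means that $d$ divides $a+p$ for every exponent $p$ of $f_\chi$. The invariant direct image is then $\bigoplus_p\OCat(-(a+p)/d)$. Since $W_{H_i}$ fixes the line $H_i$ pointwise, we have $\beta_{ij}=\beta_{H_i,j}(\chi)$. Now (\ref{eq:mean}) gives
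$$\nu=\sum_{i,j}u_{H_i,j}\beta_{ij}-\frac{c_\chi-a}{d}\,r(\beta).$$

Let $I_z$ be the set of $\chi$ such that the exponents of $F_\chi$ lie in $d(z+\Z)$. Every $\chi$ lies in some $I_z$. For $\chi\in I_z$, put $\mathcal E_\chi=\OCat(dz-c_\chi)\otimes\chi$. By the last formula, $\chi\mapsto\beta(\mathcal E_\chi)$ is a bijection from $I_z$ to $\{\beta\in\Phi(z):r(\beta)>0\}$.

For $\beta=\beta(\mathcal E_\chi)$, write $F_\chi=t^{dz}G_\beta(T)$ with $T=t^d$. The Laurent polynomial $G_\beta$ has nonnegative coefficients, and
$$G_\beta(1)=r(\beta),\qquad G'_\beta(1)=\Lambda_z(\beta).$$
Since $N<2d$, it is supported on at most two consecutive powers of $T$. So $\beta$ satisfies the inequalities in (\ref{eq:slope}) if and only if $G_\beta$ is a combination of $T^k$ and $T^{k+1}$. In that case
\begin{equation}\label{eq:G}
G_\beta=\big((k+1)r(\beta)-\Lambda_z(\beta)\big)T^k+\big(\Lambda_z(\beta)-k\,r(\beta)\big)T^{k+1}.
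\end{equation}

{\it Step 2.} We rewrite (\ref{eq:bal}). Let $\chi\in I_z$ and $m=c_\psi-c_\chi\in\Z$. Comparing central characters, we see that $a_m(\chi,\psi)=0$ unless $\psi\in I_z$. If $w$ has eigenvalues $\zeta_1,\zeta_2$ on $\h^*$, then its trace on the Euler characteristic of $\OCat(m)$ is the Laurent polynomial $h_m=(\zeta_1^{m+1}-\zeta_2^{m+1})/(\zeta_1-\zeta_2)$. We have $h_m+\overline{h_{-m}}=\zeta_1^m+\zeta_2^m$. So, for $\psi\in I_z$, the number $a_m(\chi,\psi)$ is the symmetrized Euler form of $\mathcal E_\chi$ and $\mathcal E_\psi$. That is,
$$a_m(\chi,\psi)=(\beta(\mathcal E_\chi),\beta(\mathcal E_\psi)).$$

For a component $\Psi$ of $\Phi(z)$, let $\Psi_+$ and $\Psi_0$ be the sets of its roots with $r>0$ and $r=0$. Let $h_\Psi$ be its Coxeter number. For every $\beta$ in the span of $\Psi$,
\begin{equation}\label{eq:cox}
h_\Psi\beta=\sum_{\gamma\in\Psi_+}(\beta,\gamma)\gamma+\frac12\sum_{\gamma\in\Psi_0}(\beta,\gamma)\gamma.
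\end{equation}
In particular, $\sum_{\gamma\in\Psi_+}(\beta,\gamma)r(\gamma)=h_\Psi r(\beta)$. So $c$ is balanced if and only if, for all $z$ and $\Psi$,
\begin{equation}\label{eq:eig}
h_\Psi G_\beta=\sum_{\gamma\in\Psi_+}(\beta,\gamma)G_\gamma\qquad(\beta\in\Psi_+).
\end{equation}

{\it Step 3.} Assume (\ref{eq:slope}). The right hand side of (\ref{eq:G}) is a linear function of $\beta$, and it vanishes on $\Psi_0$. Applying it to (\ref{eq:cox}) gives (\ref{eq:eig}).

Conversely, assume (\ref{eq:eig}) for all $z$ and $\Psi$. First let $\Psi_+\neq\varnothing$. Then $\Psi_+$ has the same span as $\Psi$, because $\Psi$ is irreducible. By (\ref{eq:eig}), the map $\beta\mapsto G_\beta$ extends to a linear map $\phi$ from this span to $\mathbb R[T^{\pm1}]$. Applying $\phi$ to (\ref{eq:cox}), we get $\sum_{\gamma\in\Psi_0}\gamma\otimes\phi(\gamma)=0$. Hence $\sum_{\gamma\in\Psi_0}\phi(\gamma)^2=0$, and $\phi$ vanishes on $\Psi_0$. So does $\Lambda_z$, which is the derivative of $\phi$ at $T=1$.

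Choose a system of positive roots in $\Psi$ on which $r\geqslant0$. Then $\phi$ has nonnegative coefficients on all positive roots. Let $\vartheta$ be the highest root, and choose $k$ such that $G_\vartheta$ is a combination of $T^k$ and $T^{k+1}$. For $\beta\in\Psi_+$, the difference $\vartheta-\beta$ is a sum of positive roots. So $G_\vartheta-G_\beta$ has nonnegative coefficients, and $G_\beta$ is also a combination of $T^k$ and $T^{k+1}$. This proves (\ref{eq:slope}).

Finally, let $\Psi=\Psi_0$ and $\gamma\in\Psi$. Pick $\beta\in\Phi$ with $r(\beta)>0$ and $(\beta,\gamma)\neq0$, and pick $z'$ with $\Lambda_{z'}(\beta)=0$. Since $\Lambda_{z'}(\gamma)=\Lambda_z(\gamma)$, the roots $\beta$ and $\gamma$ lie in the same component of $\Phi(z')$. The previous case gives $\Lambda_z(\gamma)=0$, which is (\ref{eq:slope}).

So (\ref{eq:slope}) holds for all $z$ and $\Psi$ exactly when $c$ is balanced, and Theorem \ref{Thm:main} completes the proof.
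\end{proof}

\end{document}
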